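\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,url,hyperref,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\F{\mathbb{F}}
\newcommand\Ex{\mathbb{E}}
\renewcommand\Pr{\mathbb{P}}
\newcommand\rk{\textnormal{rk}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{A short proof of a singularity bound for random symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campos, Mattos, Morris and Morrison showed that the determinant of a random symmetric $n \times n$ sign matrix vanishes with probability at most $\exp(-c\sqrt{n})$. We give a self-contained proof of their theorem in about two pages, using neither inverse Littlewood--Offord theory nor decoupling. The proof shows that the kernel modulo a prime of size $\exp(\Theta(\sqrt{n}))$ has bounded expected size: if it did not, then Jensen's inequality would force a sparser random matrix to violate an elementary bound on its corank.
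\end{abstract}

\maketitle

\section{Introduction}

How likely is an $n \times n$ matrix $A_n$ of independent uniform signs to be singular? Koml\'os~\cite{K67} showed in 1967 that this probability tends to zero, and in 1995 Kahn, Koml\'os and Szemer\'edi~\cite{KKS} showed that it does so exponentially fast. The correct rate, which is that of the event that two rows agree, was found by Tikhomirov~\cite{T}:
$$\Pr\big( \det(A_n) = 0 \big) = \big( 1/2 + o(1) \big)^n.$$

Our subject is the symmetric matrix $M_n$ whose entries on and above the diagonal are independent and uniform in $\{-1,1\}$. Its rows are dependent, and it took until the work of Costello, Tao and Vu~\cite{CTV}, who introduced a decoupling inequality for the purpose, to show that $M_n$ is singular with probability $o(1)$. Their polynomial bound was improved by Nguyen~\cite{N}, by Vershynin~\cite{V}, and by Ferber and Jain~\cite{FJ}, after which Campos, Mattos, Morris and Morrison~\cite{CMMM} obtained the following theorem. The purpose of this note is to give a short proof of it.

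\begin{thm}\label{thm:main}
There is a constant $c > 0$ such that, whenever $n \in \N$ is large enough,
$$\Pr\big( \det(M_n) = 0 \big) \le \exp\big( - c \sqrt{n} \big).$$
\end{thm}

The proof in~\cite{CMMM} has three parts: a reduction to `structured' vectors, by means of rank arguments and decoupling; an inverse Littlewood--Offord theorem describing those vectors; and an iterative union bound over them. Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS1} simplified the last two parts, while quoting the first, and gained a factor of $\sqrt{\log n}$ in the exponent (see also~\cite{JSS}). They later proved an exponential bound~\cite{CJMS2} by a much longer argument. Two recent preprints go further. Liang, Yu and Yu~\cite{LYY} reprove and generalise the exponential bound, using decoupling and a corank theorem for matrices with independent entries, and a preprint of OpenAI~\cite{OAI} obtains the rate $(1/2 + o(1))^n$, using the reverse Minkowski theorem among other tools. We do not recover these stronger bounds, and we use none of these results.

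Our starting point is instead the short argument of Ferber~\cite{F}, which draws on ideas from~\cite{FJLS,Hu}. Write $\ker_p(A)$ for the kernel of an integer matrix $A$ over $\F_p$. If $\det(M_n) = 0$ then $|\ker_p(M_n)| \ge p$, so Markov's inequality gives
\begin{equation}\label{eq:markov}
\Pr\big( \det(M_n) = 0 \big) \le \frac{\Ex\, |\ker_p(M_n)|}{p}.
\end{equation}
By estimating the terms of a Fourier expansion one at a time, Ferber showed that this expectation is bounded for $p$ of order $\sqrt{n} / (\log n)^{C}$, which gives a polynomial bound on the singularity probability. We show that it remains bounded for far larger primes.

\begin{thm}\label{thm:kernel}
If $n \in \N$ is large enough and $11 \le p \le \exp\big( 2^{-8} \sqrt{n} \big)$ is prime, then
$$\Ex\, |\ker_p(M_n)| \le 6.$$
\end{thm}

For comparison, a uniformly random symmetric matrix over $\F_p$ annihilates each non-zero vector with probability $p^{-n}$, so its kernel has expected size $2 - p^{-n}$.

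To prove Theorem~\ref{thm:kernel} we compare $M_n$ with a `lazy' matrix, most of whose entries are zero. Comparison with lazy random variables is an idea of Kahn, Koml\'os and Szemer\'edi~\cite{KKS}, building on work of Hal\'asz~\cite{H}, and versions of it are applied to symmetric matrices in~\cite{CJMS1,CJMS2,LYY}. What seems to be new here is to make the comparison only once, for the entire Fourier sum, which we treat as a partition function. As a result we never estimate $\Pr(M_n v = 0)$ for an individual vector $v$, and we have no need to classify vectors by their arithmetic structure.

Section~\ref{sec:overview} derives both theorems from three lemmas. The main one is proved in Sections~\ref{sec:translation} and~\ref{sec:apply}, and the other two, which are routine, are proved in Appendix~\ref{app:standard}.

\section{Overview of the argument}\label{sec:overview}

Throughout, $p$ is an odd prime. For $a,b \in \F_p^2$ and $t \in \F_p$, set
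$$\ip{a}{b} := a_1 b_2 + a_2 b_1 \qquad \text{and} \qquad \sigma(t) := \sin^2( 2\pi t / p ).$$
Thus $\ip{\cdot}{\cdot}$ is a non-degenerate symmetric bilinear form, and $\sigma(t) = 0$ if and only if $t = 0$. We identify a pair of vectors $u,v \in \F_p^n$ with the \emph{configuration} $x \in (\F_p^2)^n$ whose entries are $x_i = (u_i,v_i)$. Define the \emph{energy} of $x$, and the \emph{partition function}, by
$$H(x) := \sum_{i < j} \sigma\big( \ip{x_i}{x_j} \big) \qquad \text{and} \qquad Z(s) := p^{-n} \sum_{x \in (\F_p^2)^n} e^{-s H(x)}.$$
These arise from the Fourier expansion used in~\cite{F}, which gives our first lemma.

\begin{lemma}\label{lem:fourier}
For every $n \in \N$ and odd prime $p$, we have\/ $\Ex\, |\ker_p(M_n)| \le Z(1/2)$.
\end{lemma}

Read backwards, the same expansion bounds $Z(1/4)$ by the expected size of the kernel of a lazy matrix. A Schur complement then yields the following crude estimate.

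\begin{lemma}\label{lem:crude}
For every $n \in \N$ and odd prime $p$,
$$Z(1/4) \le (n+1) \exp\Big( 8 \big( \log(2np) \big)^2 \Big).$$
\end{lemma}

Our main lemma says that either $Z(1/2)$ is bounded, or it is exponentially smaller than $Z(1/4)$. This is why such a weak estimate is enough.

\begin{lemma}\label{lem:gain}
Let $n \ge 100$, and let $p \ge 11$ be prime. If\/ $Z(1/2) > 6$, then
$$Z(1/4) \ge \exp\big( 2^{-12} n \big) \cdot Z(1/2).$$
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:kernel}, given Lemmas~\ref{lem:fourier}--\ref{lem:gain}]
Let $11 \le p \le \exp( 2^{-8} \sqrt{n} )$ be prime. For large $n$, Lemma~\ref{lem:crude} gives
$$Z(1/4) \le \exp\big( (2^{-13} + o(1)) n \big) < \exp\big( 2^{-12} n \big).$$
Lemma~\ref{lem:gain} therefore forces $Z(1/2) \le 6$, and Theorem~\ref{thm:kernel} follows from Lemma~\ref{lem:fourier}. By Bertrand's postulate we may take $p \ge \frac{1}{2} \exp( 2^{-8} \sqrt{n} )$, and then~\eqref{eq:markov} gives
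$$\Pr\big( \det(M_n) = 0 \big) \le 12 \exp\big( - 2^{-8} \sqrt{n} \big).$$
This proves Theorem~\ref{thm:main}, with $c = 2^{-9}$.
\end{proof}

\subsection{The idea behind Lemma~\ref{lem:gain}}

Choose a configuration $x$ with probability proportional to $e^{-H(x)/2}$. Then $Z(1/4)/Z(1/2)$ is the mean of $e^{H(x)/4}$, so by Jensen's inequality it is enough to show that the mean energy is $\Omega(n)$. If $Z(1/2) > 6$, then a count shows that, on average, at least $n/6$ of the entries of $x$ make a non-zero contribution to the energy. The only danger is that these contributions are tiny, since $\sigma(t)$ can be of order $p^{-2}$. We rule this out one entry at a time, by finding a translation of $\F_p^2$ that turns every small positive contribution into one of constant size.

\subsection{The source of the square root}

Lemmas~\ref{lem:fourier} and~\ref{lem:gain} place no upper limit on $p$. The restriction $\log p = O(\sqrt{n})$ comes only from Lemma~\ref{lem:crude}, in whose proof a kernel of dimension $k$ contributes $p^k$ vectors and is assigned a probability of about $\exp(-\Omega(k^2))$. The product of these is largest when $k$ is of order $\log p$, and the resulting loss of $\exp\big( O( (\log p)^2 ) \big)$ has to be covered by the gain of $\exp(\Omega(n))$ in Lemma~\ref{lem:gain}.

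\section{Proof of the translation lemma}\label{sec:translation}

The following lemma is an elementary relative of the level set argument of Hal\'asz~\cite{H}, with a single translation taking the place of a sumset inequality.

\begin{lemma}[Translation lemma]\label{lem:translation}
Let $y_1,\ldots,y_m \in \F_p^2$, and for each $a \in \F_p^2$ set
$$\|a\| := \bigg( \sum_{j = 1}^m \sigma\big( \ip{a}{y_j} \big) \bigg)^{1/2}.$$
If $X$ is a random element of\/ $\F_p^2$, with $\Pr(X = a)$ proportional to $e^{-\|a\|^2/2}$, then
$$\Pr\big( \|X\| > 0 \big) \le 48 \cdot \Ex\big[ \|X\|^2 \big].$$
\end{lemma}

\begin{proof}
Note that $\|0\| = 0$ and $\|{-a}\| = \|a\|$. Moreover $\|a + b\| \le \|a\| + \|b\|$, by the inequality $|\sin(\alpha + \beta)| \le |\sin \alpha| + |\sin \beta|$ and the triangle inequality in $\R^m$. We claim that the set $D := \big\{ a \in \F_p^2 : 0 < \|a\| < 1/4 \big\}$ satisfies
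\begin{equation}\label{eq:D}
\Pr( X \in D ) \le 2 \cdot \Pr\big( \|X\| \ge 1/4 \big).
\end{equation}

We may assume that $D$ is non-empty, so fix $d \in D$, and $j$ with $\ip{d}{y_j} \ne 0$. As $k$ runs over $\N$, the quantity $\ip{kd}{y_j}$ takes every value in $\F_p$. In particular it takes a value $t \in [p/12, 5p/12]$, for which $\sigma(t) \ge 1/4$. There is therefore a least $k \in \N$ with $\|kd\| \ge 1/2$, and the vector $b := kd$ satisfies
$$1/2 \le \|b\| \le \|(k-1)d\| + \|d\| < 3/4.$$
Hence $1/4 < \|a + b\| < 1$ for every $a \in D$. The upper bound implies that
$$\Pr(X = a) \le e^{1/2} \cdot \Pr(X = a + b) \le 2 \cdot \Pr(X = a + b).$$
Summing over $a \in D$, and using the lower bound, we obtain~\eqref{eq:D}.

Finally, by~\eqref{eq:D} and Markov's inequality,
\[
\Pr\big( \|X\| > 0 \big) \le 3 \cdot \Pr\big( \|X\| \ge 1/4 \big) \le 48 \cdot \Ex\big[ \|X\|^2 \big]. \qedhere
\]
\end{proof}

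\section{Applying the translation lemma}\label{sec:apply}

We now prove Lemma~\ref{lem:gain}, so fix $n \ge 100$ and a prime $p \ge 11$. For each configuration $x$ and each $i \in [n]$, set
$$H_i(x) := \sum_{j \ne i} \sigma\big( \ip{x_i}{x_j} \big),$$
so that $2H(x) = \sum_i H_i(x)$. Say that $i$ is \emph{active} in $x$ if $H_i(x) > 0$. Thus $i$ is inactive exactly when $\ip{x_i}{x_j} = 0$ for all $j \ne i$.

\begin{lemma}\label{lem:count}
At most $3p^n$ configurations have fewer than $n/3$ active indices.
\end{lemma}

\begin{proof}
Let $x$ be such a configuration, corresponding to $u,v \in \F_p^n$. Suppose first that there are three distinct inactive indices $i,j,k$ with $x_i$, $x_j$ and $x_k$ all non-zero. Both $x_i$ and $x_j$ lie on the line $\{ a : \ip{a}{x_k} = 0 \}$, so they are proportional. Since $\ip{x_i}{x_j} = 0$, it follows that $2u_iv_i = \ip{x_i}{x_i} = 0$. If $v_i = 0$, then $u_i \ne 0$ and $u_i v_\ell = \ip{x_i}{x_\ell} = 0$ for every $\ell \in [n]$, so $v = 0$. Similarly, if $u_i = 0$ then $u = 0$. This case therefore accounts for at most $2p^n$ configurations.

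In the remaining case, $x$ has at most $n/3 + 2$ non-zero entries. The number of such configurations is at most $2^n p^{2n/3 + 4} \le p^n$, since $2^n \le 11^{n/3 - 4}$ for $n \ge 100$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
Choose a random configuration, giving each $x$ the probability
$$\frac{e^{-H(x)/2}}{p^n Z(1/2)} \le \frac{1}{6p^n},$$
where the inequality holds because $H \ge 0$ and $Z(1/2) > 6$. By Lemma~\ref{lem:count}, with probability at least $1/2$ there are at least $n/3$ active indices. Hence
$$\sum_{i = 1}^n \Pr( H_i > 0 ) \ge \frac{n}{6}.$$

Now fix $i \in [n]$ and condition on $(x_j)_{j \ne i}$. Taking these vectors as the $y_j$ in Lemma~\ref{lem:translation}, we have $H_i(x) = \|x_i\|^2$. Since $H - H_i$ does not depend on $x_i$, the conditional law of $x_i$ is exactly the law of $X$ in that lemma. Applying the lemma and averaging over the conditioning gives $\Pr(H_i > 0) \le 48 \cdot \Ex[H_i]$, and therefore
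$$\Ex[H] = \frac{1}{2} \sum_{i = 1}^n \Ex[H_i] \ge \frac{1}{96} \cdot \frac{n}{6} \ge 2^{-10} n.$$
By Jensen's inequality, we conclude that
\[
\frac{Z(1/4)}{Z(1/2)} = \Ex\big[ e^{H/4} \big] \ge e^{\Ex[H]/4} \ge \exp\big( 2^{-12} n \big). \qedhere
\]
\end{proof}

\appendix

\section{Proofs of Lemmas~\ref{lem:fourier} and~\ref{lem:crude}}\label{app:standard}

Both ingredients of this appendix are standard. The Fourier expansion is the one used in~\cite{F}, and the Schur complement bound on the corank can be found, for example, in~\cite[Section~2]{OAI}.

Write $e_p(t) := \exp( 2\pi \sqrt{-1} \, t/p )$, and let $A = (a_{ij})$ be a random symmetric integer matrix with independent entries on and above the diagonal. For each $v \in \F_p^n$, the average of $e_p(u^T A v)$ over $u \in \F_p^n$ is $1$ if $v \in \ker_p(A)$, and $0$ otherwise. Moreover,
$$u^T A v = \sum_{i < j} a_{ij} \ip{x_i}{x_j} + \sum_{i} a_{ii} u_i v_i.$$
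Summing over $v$ and taking expectations, we obtain
\begin{equation}\label{eq:fourier}
\Ex\, |\ker_p(A)| = p^{-n} \sum_{x \in (\F_p^2)^n} \, \prod_{i < j} \Ex\big[ e_p\big( a_{ij} \ip{x_i}{x_j} \big) \big] \prod_{i} \Ex\big[ e_p( a_{ii} u_i v_i ) \big].
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
If $\xi$ is a uniform sign, then for every $t \in \F_p$,
$$\big| \Ex[ e_p(\xi t) ] \big| = |\cos(2\pi t/p)| = \sqrt{1 - \sigma(t)} \le e^{-\sigma(t)/2}.$$
The lemma follows by taking absolute values in~\eqref{eq:fourier}, with $A = M_n$, and bounding each diagonal factor by~$1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crude}]
Let $L$ be the symmetric $n \times n$ matrix with zero diagonal whose entries above the diagonal are independent copies of $\eta$, where $\Pr(\eta = 0) = 15/16$ and $\Pr(\eta = 2) = \Pr(\eta = -2) = 1/32$. For every $t \in \F_p$,
$$\Ex[ e_p(\eta t) ] = \frac{15 + \cos(4\pi t/p)}{16} = 1 - \frac{\sigma(t)}{8} \ge e^{-\sigma(t)/4},$$
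since $e^{-z} \le 1 - z/2$ for $0 \le z \le 1$. Writing $\rk$ for the rank over $\F_p$, we deduce from~\eqref{eq:fourier} that
\begin{equation}\label{eq:lazy}
Z(1/4) \le \Ex\, |\ker_p(L)| = \sum_{k = 0}^n p^k \cdot \Pr\big( \rk(L) = n - k \big).
\end{equation}

Suppose that $\rk(L) = n - k$, let $I \subset [n]$ index a basis of the row space, and set $J := [n] \setminus I$. By symmetry, the columns indexed by $I$ span the column space. Hence $L_{I \times I}$ has the same rank as $L_{I \times [n]}$, and so it is invertible over $\F_p$. As $\rk(L) = |I|$, its Schur complement vanishes, that is,
$$L_{J \times J} = L_{J \times I} \, ( L_{I \times I} )^{-1} L_{I \times J},$$
where the right-hand side is zero if $I$ is empty. For a fixed set $J$ of size $k$, this equation determines the $\binom{k}{2}$ entries above the diagonal of $L_{J \times J}$ from entries that are independent of them. Since $\eta$ takes each value in $\F_p$ with probability at most $15/16 \le e^{-1/16}$, a union bound over $J$ gives
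$$\Pr\big( \rk(L) = n - k \big) \le \binom{n}{k} e^{-k(k-1)/32} \le (2n)^k e^{-k^2/32}.$$
Setting $\lambda := \log(2np)$, each of the $n + 1$ terms of the sum in~\eqref{eq:lazy} is therefore at most $\exp( k\lambda - k^2/32 ) \le \exp( 8\lambda^2 )$, and the lemma follows.
\end{proof}

\end{document}
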